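\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\wtx}{\widetilde{\mathfrak X}}
\newcommand{\wtu}{\widetilde{\mathfrak U}}
\newcommand{\wtX}{\widetilde X}
\newcommand{\wtR}{\widetilde R}
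\newcommand{\AinfK}{\mathbf A_{\mathrm{inf},K}}
\newcommand{\BdRp}{\mathbf B_{\mathrm{dR}}^+}
\newcommand{\BBdRp}{\mathbb B_{\mathrm{dR}}^+}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Perfd}{\mathrm{Perfd}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Hsm}{\mathrm{H}\text{-}\mathrm{sm}}

\title[Hitchin-small Riemann--Hilbert via Taylor's formula]
{The stacky $p$-adic Riemann--Hilbert correspondence on the Hitchin-small locus via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frakX$ be a semi-stable formal scheme over $\calO_C$ with a flat lifting to $\AinfK$. Liu, Ma, Nie, Qu and Wang proved that the $v$-stack of Hitchin-small $\BBdRp/t^n$-local systems on its generic fibre is equivalent to the $v$-stack of Hitchin-small integrable connections on the lifted generic fibre. We give a short proof, which uses no period sheaf with connection and does not assume the case $n=1$. A connection is pulled back along local lifts to $\BBdRp$, and the pull-backs are glued by Taylor's formula. The resulting functor can be tested on Kummer covers of the generic fibre, where it is an exponential and is inverted by a logarithm.
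\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
On a complex manifold, an integrable connection determines a local system because parallel transport identifies its fibres at nearby points. In $p$-adic geometry the local systems have coefficients in $\BBdRp$, and they are usually related to connections through a period sheaf satisfying a Poincar\'e lemma. Over a discretely valued field, this method is due to Scholze \cite{Sch13} and was developed by Liu--Zhu \cite{LZ17} and Gao--Min--Wang \cite{GMW24}.

Over an algebraically closed field, the reduction modulo $t$ of such a correspondence is the $p$-adic Simpson correspondence of Faltings \cite{Fal05,AGT16}. It was upgraded to an equivalence of moduli stacks over the Hitchin-small locus by Ansch\"utz--Heuer--Le Bras \cite{AHLB23} for smooth models, and by Sheng--Wang \cite{ShW24} for semi-stable ones. Liu, Ma, Nie, Qu and Wang \cite{LMNQW} lifted this equivalence to $\BBdRp/t^n$. They build a period sheaf from an exactification, a divided power envelope and a relative Robba ring, prove its Poincar\'e lemma, and argue by induction on $n$. The induction starts from the integral decompletion theorem, the cohomology computations and the criterion for Hitchin-smallness in \cite{ShW24}.

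There are several related results. Yu \cite{Yu24} identifies the \'etale sheaves of isomorphism classes on the two sides. The nilpotent locus is treated in \cite{LMNQ}. Chen--Liu--Wang--Yu--Zhu \cite{CLWYZ} obtain a correspondence for Faltings-small objects from an overconvergent period sheaf, and note that over $\BBdRp$ it follows by d\'evissage from the case $n=1$. Analytic stacks offer another approach: see \cite[\S6.7]{ALRS}, and the work in progress of Bhatt--Heuer--Petrov--Vologodsky on partially proper spaces sketched in \cite[\S5]{Bha26}.

The purpose of this paper is to prove the theorem of \cite{LMNQW} directly, by parallel transport.

\subsection{Main results}
We use the notation of \S\ref{ssec:notation}. Let $\frakX$ be a semi-stable formal scheme of relative dimension $d$ over $\calO_C$, with a flat lifting $\wtx$ over $\AinfK$. As in \cite{LMNQW}, the lifting includes the log structure; see \S\ref{sec:review}. Let $X$ be the generic fibre and $\wtX_n$ its induced lifting over $\BdRp/t^n$.

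\begin{thm}[{\cite[Theorem 1.1]{LMNQW}}]\label{thm:main}
For all $r\geq 1$ and $1\leq n\leq\infty$, the lifting $\wtx$ induces an equivalence of stacks on $\Perfd$
\[
\LS_r(X,\BBdRp/t^n)^{\Hsm}\simeq \MIC_r(\wtX_n)^{\Hsm}.
\]
\end{thm}

Let us recall the terms. The value $n=\infty$ refers to $\BBdRp$ itself. For $Z\in\Perfd$, a subscript $Z$ denotes base change to $Z$ or to the appropriate period ring of $Z$. A $Z$-point of $\LS_r(X,\BBdRp/t^n)$ is a \emph{local system} of rank $r$, that is, a locally free $\BBdRp/t^n$-module on $X_{Z,v}$. A $Z$-point of $\MIC_r(\wtX_n)$ is a \emph{connection} of rank $r$, that is, a locally free $\calO_{\wtX_{Z,n}}$-module $D$ on $X_{Z,\et}$ with a map $\nabla\colon D\to D\otimes\Omega^1\{-1\}$ such that $\nabla\wedge\nabla=0$ and the Leibniz rule holds for $\calO\to\Omega^1\to\Omega^1\{-1\}$. Differentials are always relative to the base.

Modulo $t$ a connection is a Higgs bundle. The coefficients of its characteristic polynomial form its \emph{Hitchin invariant}
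\[
h(D)\in\calA_r(Z)=\bigoplus_{k=1}^r H^0\big(X_Z,\Sym^k(\Omega^1_{X_Z}\{-1\})\big).
\]
Modulo $t$ a local system $\bL$ is a $v$-bundle, and Heuer \cite{Heu22} attaches to it an invariant $\widetilde h(\bL)\in\calA_r(Z)$, recalled in Lemma \ref{lem:hitchin}. An object is \emph{Hitchin-small} if its invariant lies in
\[
\calA_r^{\Hsm}(Z)=\bigoplus_{k=1}^r(\zeta_p-1)^k\mathfrak m_C\cdot H^0\big(\frakX_Z,\Sym^k(\Omega^{1,\log}_{\frakX_Z}\{-1\})\big).
\]

\begin{rmk}
The case $n=1$ is proved here together with the others, so the results of \cite{AHLB23,ShW24} are not used. On the other hand, the period sheaf of \cite{LMNQW} also gives a comparison of cohomology \cite[Theorem 5.1]{LMNQW}. That comparison is not part of Theorem \ref{thm:main}, and we do not treat it.
\end{rmk}

\subsection{Strategy for the proof and organization of this paper}
Connections, local systems and their invariants make sense on every $W\in X_{Z,\et}$. Let $\Omega^+\subset\Omega^1_{X_Z}\{-1\}$ be the locally free $\calO^+$-module on $X_{Z,\et}$ obtained by pulling back $\Omega^{1,\log}_{\frakX}\{-1\}$. We call an object on $W$ with invariant $(b_k)_k$ \emph{small} if, locally on $W$, there is $\lambda\in C$ such that
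\begin{equation}\label{eq:small}
0<|\lambda|<p^{-1/(p-1)}\quad\text{and}\quad b_k\in\lambda^k\Sym^k\Omega^+\text{ for all }k.
\end{equation}
This condition is \'etale local and stable under base change in $Z$. If $W$ is quasi-compact, a single $\lambda$ suffices. Theorem \ref{thm:main} will follow from the next statement.

\begin{thm}\label{thm:etale}
Let $Z\in\Perfd$, $W\in X_{Z,\et}$ and $1\leq n\leq\infty$. There is an equivalence $D\mapsto\bL(D)$ from the category of small connections on $W$ to that of small local systems on $W$. It preserves ranks, Hitchin invariants and tensor products, and it commutes with pull-back in $(Z,W)$ and with reduction modulo powers of $t$.
\end{thm}

A perfectoid point $U\to W$ can be lifted to $\BBdRp(U)$ in many ways, and $\wtx$ singles out a class of lifts which are all close to each other. If $D$ is small, Taylor's formula converges between any two of them and identifies the fibres of $D$ there. The common fibre is $\bL(D)(U)$. This construction occupies \S\ref{sec:functor}, after the preliminaries of \S\ref{sec:review}.

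The functor is thus a morphism of stacks on the \'etale site of the \emph{generic fibre}. To prove that it is an equivalence, we may therefore adjoin $p^m$-th roots of the coordinates, with $m$ as large as we please. This is the source of the simplification: we need no lattices in our modules and no sharp constants, and a crude decompletion lemma handles all finite $n$ at once. We do this in \S\ref{sec:local} and conclude in \S\ref{sec:proof}.

The ingredients have known origins. Gluing pull-backs along local lifts is the usual construction of a crystal. For Higgs bundles it goes back to Faltings \cite{Fal05}, and it underlies the Higgs--Tate torsors and Higgs crystals of \cite{AGT16,AGT26}; compare \cite{LSZ15} in characteristic $p$. Localizing on the generic fibre until an object is very close to trivial is Heuer's method \cite{Heu22,Heu25}; see also \cite{AHLB23}. Decompletion followed by a logarithm is Sen's method \cite{Sen80}. It was carried out over $\BBdRp/t^n$ by Yu \cite{Yu24}, whose work is the closest to \S\ref{sec:local}. We prove the version that we need.

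\subsection{Notations}\label{ssec:notation}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $\kappa$, and let $C$ be its completed algebraic closure, with $|p|=p^{-1}$. Let $\Perfd$ be the $v$-site of affinoid perfectoid spaces over $\Spa(C,\calO_C)$. For $U=\Spa(S,S^+)\in\Perfd$ put $\bA(U)=\mathrm W(S^{\flat+})\otimes_{\mathrm W(\kappa)}\calO_K$; for $S=C$ and $S^+=\calO_C$ this is $\AinfK$. Fix a generator $\xi$ of the kernel of $\AinfK\to\calO_C$. The twist $M\{-1\}$ is $M\otimes\xi^{-1}\AinfK$. Fix $\epsilon=(1,\zeta_p,\dots)\in C^\flat$ and put $t=\log[\epsilon]$, so that $t/\xi$ is a unit of $\BdRp$. For $q\in\bQ_{\geq0}$, let $\varpi^q\in\calO_C^\flat$ have sharp $p^q$.

Write $\bB=\BBdRp$ and $\bB_n=\bB/\xi^n$. For $n<\infty$, the ring $\bB_n(U)$ is a $\bQ_p$-Banach algebra with unit ball $\bA(U)/\xi^n$. An element whose reduction modulo $\xi$ lies in $S^+$ is power-bounded, being the sum of a nilpotent element and an element of the unit ball. We use the following standard facts about $U$.
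\begin{enumerate}
\item[(P1)] Rational subsets and finite \'etale covers of $U$ are affinoid perfectoid \cite[Theorems 6.3 and 7.9]{Sch12}.
\item[(P2)] The presheaves $\calO$ and $\calO^+$ are $v$-sheaves, and $H^1(U_v,\calO)=0$ \cite[Theorem 8.7 and Proposition 8.8]{Sch17}. Hence $\bA$ and $\bB_n$ are $v$-sheaves.
\item[(P3)] Every $v$-vector bundle on $U$ comes from a finite projective $S$-module \cite[Lemma 17.1.8]{SW20}.
\item[(P4)] For a profinite set $\Gamma$ and $n<\infty$, the ring $\bB_n(U\times\Gamma)$ consists of the continuous maps $\Gamma\to\bB_n(U)$; cf.\ \cite[Corollary 6.6]{Sch13}.
\end{enumerate}

For $J\in\bN^d$ we write $x^J=\prod_i x_i^{J_i}$ and $x^{[J]}=x^J/J!$, and $\mathbf 1_i\in\bN^d$ is the $i$-th unit vector. The norm of a matrix is the maximum of the norms of its entries. Until \S\ref{sec:proof}, we fix $Z\in\Perfd$ and $n<\infty$.

\section{Review of semi-stable formal schemes and Kummer towers}\label{sec:review}

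The formal scheme $\frakX$ has an \'etale cover by affines $\frakU$ which are \'etale over some
\[
\Spf\calO_C\langle T_0,\dots,T_l,T_{l+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_l-p^q).
\]
The log structure on $\frakU$ is generated by $T_0,\dots,T_l$ and $\calO_C\setminus\{0\}$ \cite[\S\S1.5--1.6]{CK19}. The lifting $\wtx$ is a compatible system of flat liftings of the formal log scheme $\frakX$ to the rings $\AinfK/\xi^k$, with strict transition maps. These rings carry the log structure generated by the $[c]$ with $c\in\calO_C^\flat\setminus\{0\}$.

Let $\wtu\to\wtx$ be the \'etale lifting of $\frakU$. Since $H^1(\frakU,\calO)=0$, the $T_i$ lift to sections of the log structure of $\wtu$, again denoted $T_i$. By strictness, $T_0\cdots T_l$ and $[\varpi^q]$ differ by a unit congruent to $1$ modulo $\xi$, which we absorb into $T_0$. By flatness, the map
\begin{equation}\label{eq:chart}
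\AinfK\langle T_0,\dots,T_l,T_{l+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_l-[\varpi^q])\longrightarrow\calO(\wtu)
\end{equation}
is then $(p,\xi)$-completely \'etale. We call $(\frakU,T)$ a \emph{chart}. If $(\frakU',T')$ is another chart, strictness shows that \'etale locally on $\frakU\times_\frakX\frakU'$ each $T'_j$ has the form
\begin{equation}\label{eq:change}
T'_j=v\,[c]\,T_0^{k_0}\cdots T_l^{k_l},\qquad v\in\calO_{\wtx}^\times,\quad c\in\calO_C^\flat\setminus\{0\},\quad k_i\in\bN.
\end{equation}

\begin{dfn}
A \emph{chart of} $V\in X_{Z,\et}$ is a chart $(\frakU,T)$ together with a factorization of $V\to X$ through the generic fibre of $\frakU$. Then $T_1,\dots,T_d$ are invertible on $V$ and define an \'etale map from $V$ to the closed unit polydisc over $Z$. The chart is \emph{standard} if this map is a composite of rational embeddings and finite \'etale maps. We call $V$ \emph{basic} if it has a standard chart.
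\end{dfn}

Basic affinoids form a basis of $X_{Z,\et}$. For basic $V$, put
\[
\wtR_V=\varprojlim_k\calO_{\wtX_{Z,k}}(V),\qquad R_V=\wtR_V/\xi^n.
\]
We use only the basic properties of the smooth adic spaces $\wtX_{Z,k}$ over $\bB_k(Z)$, for which see \cite{Yu24}. The ring $\wtR_V$ is $\xi$-torsion free, and $\wtR_V/\xi^k$ is the Banach algebra $\calO_{\wtX_{Z,k}}(V)$. In any chart of $V$, the $T_1,\dots,T_d$ are \'etale coordinates on the lifting of $V$, and they give commuting continuous derivations $\partial_i=T_i\,\partial/\partial T_i$. The $\dlog T_i/\xi$, $1\leq i\leq d$, form a basis of $\Omega^+$. A connection on $V$ is called \emph{free} if its underlying module is free. It amounts to a finite free $R_V$-module $D$ with commuting additive operators $\nabla_i$, where
\[
\nabla=\sum_{i=1}^d\nabla_i\otimes\frac{\dlog T_i}{\xi},\qquad \nabla_i(ae)=\xi\partial_i(a)e+a\nabla_i(e).
\]

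Let $U\to V$ be a map from an affinoid perfectoid space. A \emph{lift} of it is a $\bB(Z)$-algebra map $f\colon\wtR_V\to\bB(U)$ which is continuous modulo each $\xi^k$ and reduces to $\calO(V)\to\calO(U)$. By the infinitesimal lifting property of \'etale maps, in any chart there is exactly one lift with prescribed values $f(T_i)\equiv T_i\pmod\xi$, $1\leq i\leq d$. For two lifts $f$ and $g$, this gives Taylor's formula
\begin{equation}\label{eq:taylor}
f(a)=\sum_{J\in\bN^d}g\big((\xi\partial)^Ja\big)\,x^{[J]},\qquad x_i=x_i(f,g):=\frac1\xi\log\frac{f(T_i)}{g(T_i)}\in\bB(U).
\end{equation}
Indeed, the right side is a lift by the Leibniz rule, and it sends $T_i$ to $g(T_i)\exp(\xi x_i)=f(T_i)$.

\begin{construction}[The Kummer tower]\label{con:tower}
Fix a standard chart of $V$. Adjoining $p^m$-th roots of $T_1,\dots,T_d$ gives a finite \'etale cover $V_m\to V$. It is basic, and $\wtR_{V_m}=\wtR_V[T_1^{1/p^m},\dots,T_d^{1/p^m}]$. Let $V_\infty$ be the pull-back of $V$ to the perfectoid polydisc with ring $\calO(Z)\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle$. It is affinoid perfectoid by (P1). Base change from the polydisc gives
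\begin{equation}\label{eq:sum}
\calO(V_\infty)=\widehat{\bigoplus}_{\alpha\in I}\calO(V)\,T^\alpha,\qquad I=\big(\bZ[1/p]\cap[0,1)\big)^d,
\end{equation}
where the coefficients tend to $0$. Put $T_i^\flat=(T_i,T_i^{1/p},\dots)$. The cover $V_\infty\to V$ is a torsor under $\Gamma=\bZ_p^d$, whose generators act by $\gamma_i(T_j^\flat)=\epsilon^{\delta_{ij}}T_j^\flat$. Likewise $V_\infty\to V_m$ is a torsor under $\Gamma_m=p^m\Gamma$.

Put $B=\bB_n(V_\infty)$. By descent and (P4), evaluation on $V_\infty$ identifies the local systems on $V_m$ which become free on $V_\infty$ with the finite free $B$-modules carrying a continuous semilinear action of $\Gamma_m$.

Let $\iota\colon\wtR_{V_m}\to\bB(V_\infty)$ be the lift with $\iota(T_i)=[T_i^\flat]$. These lifts are compatible as $m$ varies, and they send $T_i^{1/p^m}$ to $[(T_i^\flat)^{1/p^m}]$. For $z\in p^m\bZ_p$ we have
\begin{equation}\label{eq:gamma}
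x_j(\gamma_i^z\circ\iota,\iota)=\delta_{ij}\,zt/\xi,\qquad\text{hence}\qquad\gamma_i^z\circ\iota=\iota\circ\exp(zt\partial_i).
\end{equation}
\end{construction}

\begin{lem}\label{lem:hitchin}
Let $\bL$ be a local system on $V$. Suppose that $(\bL/\xi)(V_\infty)$ has a basis in which $\gamma_i^z$ has matrix $\exp(zN_i)$ for all $z\in\bZ_p$ close to $0$, where the $N_i\in\Mat_r(\calO(V_m))$ commute. Then $\widetilde h(\bL)|_{V_m}$ is the Hitchin invariant of the Higgs field $\sum_iN_i\otimes\dlog T_i/t$.
\end{lem}

\begin{proof}
If $|T_i|=1$ on $V$ for $1\leq i\leq d$, this is the definition of $\widetilde h$ through the map $\mathrm{HTlog}$ of \cite{Heu22}, applied to the toric chart $(T_i^{1/p^k})_i$ of $V_k$ for large $k$. (The opposite sign convention replaces each $b_j$ by $(-1)^jb_j$, which affects neither smallness nor Hitchin-smallness.)

In general, both invariants commute with localization and with base change in $Z$. Since $V_m$ is uniform, they can be compared at geometric points of rank one. We may thus assume that $Z=\Spa(C',\calO_{C'})$ with $C'$ algebraically closed, and work near a $C'$-point $y$. There the coordinates $T_i/T_i(y)$ have absolute value $1$, and they define the same tower and the same forms $\dlog T_i$.
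\end{proof}

\section{The local system attached to a small connection}\label{sec:functor}

\subsection{Construction of \texorpdfstring{$\bL(D)$}{L(D)}: The affinoid case}
Let $V$ be basic, and let $U=\Spa(S,S^+)\to V$ be affinoid perfectoid. The Teichm\"uller map extends to a homomorphism $S^{\flat\times}\to\bB(U)^\times$. Let $\bG\subset\bB^\times$ be the subsheaf of groups whose sections are locally of the form $v[y]$, with $v\in\bA^\times$ and $y\in\calO^{\flat\times}$.

\begin{dfn}
A lift $f$ of $U\to V$ is \emph{integral} if $f(T_1),\dots,f(T_d)\in\bG(U)$ for every chart of $V$.
\end{dfn}

\begin{lem}\label{lem:integral}
\begin{enumerate}
\item Suppose that in one chart $f(T_i)=[T_i^\flat]$ for $1\leq i\leq d$, with $T_i^\flat\in S^\flat$. Then $f$ is integral. In particular, $\iota$ is integral.
\item If $f$ and $g$ are integral, then in every chart the reduction of $x_i(f,g)$ modulo $\xi$ lies in $S^+$.
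\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\frakU,T)$ be the given chart and $(\frakU',T')$ another one. The assertion $f(T'_j)\in\bG(U)$ is local on $U$, and $f$ extends uniquely to any basic $V'\to V$ through which $U$ factors. After localizing $\frakU$, $V$ and $U$, we may therefore assume that \eqref{eq:change} holds on $\frakU$.

Put $T_0^\flat=\varpi^q/(T_1^\flat\cdots T_l^\flat)$, so that $f(T_0)=[T_0^\flat]$. Each $T_i^\flat$ has sharp $T_i$. Hence it lies in $S^{\flat+}$, and it is a unit there if $i>l$. As \eqref{eq:chart} is \'etale, $\calO(\frakU)\to S^+$ lifts to a map $\calO(\wtu)\to\bA(U)$ with $T_i\mapsto[T_i^\flat]$. By uniqueness of infinitesimal liftings, this map is the restriction of $f$. Thus $f(v)\in\bA(U)^\times$, and
\[
f(T'_j)=f(v)\big[c\,(T_0^\flat)^{k_0}\cdots(T_l^\flat)^{k_l}\big]\in\bG(U).
\]

(2) Working locally on $U$, write $f(T_i)/g(T_i)=v[y]$. This element is $1$ modulo $\xi$, so $y^\sharp$ is a unit of $S^+$, and $y$ is a unit of $S^{\flat+}$. Hence $v[y]=1+\xi w$ with $w\in\bA(U)$, and $x_i\equiv w\pmod\xi$.
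\end{proof}

For the rest of this subsection, $D$ is a small free connection on $V$. Smallness enters the proof only through the following estimate.

\begin{lem}\label{lem:estimate}
In every chart of $V$, the operator norm of $\nabla^J/J!$ on $D$ tends to $0$ as $|J|\to\infty$.
\end{lem}

\begin{proof}
Let $\theta_i$ be the $\calO(V)$-linear operator induced by $\nabla_i$ on $D/\xi$. By \eqref{eq:small}, the characteristic polynomial of $\theta_i/\lambda$ has coefficients in $\calO^+(V)$. So $\|\theta_i^k\|=O(|\lambda|^k)$ by Cayley--Hamilton.

The bounded operator $\nabla_i$ preserves the closed subspaces $\xi^jD$, and it induces $\theta_i$ on each of the $n$ graded pieces. Closed subspaces of $\bQ_p$-Banach spaces have closed complements, so $\nabla_i$ is block triangular with $n$ diagonal blocks equal to $\theta_i$. A nonzero term in the expansion of its $k$-th power has at most $n-1$ off-diagonal factors. Hence $\|\nabla_i^k\|=O(k^{n-1}|\lambda|^k)$. We conclude because $|1/k!|\leq p^{k/(p-1)}$.
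\end{proof}

For a lift $f$, write $f^*D=D\otimes_{R_V,f}\bB_n(U)$.

\begin{prop}[Parallel transport]\label{prop:transport}
For integral lifts $f$ and $g$, the formula
\begin{equation}\label{eq:transport}
\tau_{f,g}(e\otimes1)=\sum_{J\in\bN^d}\nabla^J(e)\otimes x(f,g)^{[J]}
\end{equation}
defines a $\bB_n(U)$-linear map $\tau_{f,g}\colon f^*D\to g^*D$ which does not depend on the chart. Moreover $\tau_{f,f}=\mathrm{id}$, and $\tau_{g,g'}\circ\tau_{f,g}=\tau_{f,g'}$ for any third integral lift $g'$.
\end{prop}

\begin{proof}
The $x_i=x_i(f,g)$ are power-bounded in $\bB_n(U)$ by Lemma \ref{lem:integral}(2), so the series converges by Lemma \ref{lem:estimate}. By the Leibniz rule and \eqref{eq:taylor}, replacing $e$ by $ae$ multiplies its sum by $f(a)$. Thus $\tau_{f,g}$ is well defined. The last two assertions follow from $x(f,f)=0$, from $x(f,g')=x(f,g)+x(g,g')$ and from the binomial theorem.

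To compare charts, we join $f$ to $g$ by a path and show that transport along it solves a differential equation. Define a ring homomorphism
\[
g_s\colon\wtR_V\to\varprojlim_k\bB_k(U)[s],\qquad g_s(a)=\sum_Jf\big((\xi\partial)^Ja\big)(-sx)^{[J]}.
\]
Then $g_0=f$, and $g_1=g$ by \eqref{eq:taylor}. With a dot for $d/ds$, we have $\dot g_s=-\xi\sum_ix_i\,g_s\circ\partial_i$.

Take any chart $T'$ of $V$, and mark the objects attached to it with a prime. Fix a basis $\mathbf e$ of $D$, written as a row. Define matrices by $\nabla_i\mathbf e=\mathbf eA_i$, $\nabla'_j\mathbf e=\mathbf eA'_j$ and $(\nabla')^J\mathbf e=\mathbf eA'_J$. With $w_{ij}=\partial_i(T'_j)/T'_j$, we have
\[
\partial_i=\sum_jw_{ij}\partial'_j,\qquad A_i=\sum_jw_{ij}A'_j,\qquad A'_{J+\mathbf 1_j}=A'_jA'_J+\xi\partial'_jA'_J.
\]
Put $y_j(s)=\xi^{-1}\log\big(f(T'_j)/g_s(T'_j)\big)$, so that $y_j(0)=0$ and $y_j(1)=x'_j(f,g)$. Then
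\[
\dot y_j=\sum_ix_i\,g_s(w_{ij}),\qquad\text{hence}\qquad\dot g_s=-\xi\sum_j\dot y_j\,g_s\circ\partial'_j.
\]
Modulo $\xi$ the derivative $\dot y_j$ is constant, so $y_j\equiv s\,x'_j(f,g)$. By Lemma \ref{lem:integral}(2), $y_j$ is power-bounded in the Tate algebra $\bB_n(U)\langle s\rangle$. By Lemma \ref{lem:estimate}, the series
\[
G(s)=\sum_Jg_s(A'_J)\,y(s)^{[J]}
\]
converges over this algebra. We have $G(0)=1$, and $G(1)$ is the matrix of $\tau_{f,g}$ computed in the chart $T'$. Differentiating term by term gives
\begin{align*}
\dot G&=\sum_j\dot y_j\sum_Jg_s\big(A'_{J+\mathbf 1_j}-\xi\partial'_jA'_J\big)\,y^{[J]}\\
&=\Big(\sum_j\dot y_j\,g_s(A'_j)\Big)G=\Big(\sum_ix_i\,g_s(A_i)\Big)G.
\end{align*}
Over a $\bQ$-algebra, this equation has only one power series solution with $G(0)=1$. Its final form does not involve $T'$, so $G(1)$ is independent of $T'$.
\end{proof}

\begin{construction}\label{con:L}
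If $U\to V$ admits an integral lift, put
\[
\bL(D)(U)=\Big\{(e_f)\in\prod_{f\text{ integral}}f^*D\ \Big|\ \tau_{f,g}(e_f)=e_g\text{ for all }f,g\Big\}.
\]
By Proposition \ref{prop:transport}, each projection $\bL(D)(U)\to f^*D$ is bijective. For a map $\phi\colon U'\to U$ of affinoid perfectoid spaces over $V$, the lift $\phi^*\circ f$ is integral. The map $\mathrm{id}\otimes\phi^*\colon f^*D\to(\phi^*\circ f)^*D$ commutes with \eqref{eq:transport}, so it defines a restriction map $\bL(D)(U)\to\bL(D)(U')$ independent of $f$.

The spaces $U$ admitting an integral lift form a covering sieve of $V_v$, since $V_\infty$ is among them. Over each of them, a choice of $f$ and of a basis of $D$ identifies $\bL(D)$ with the sheaf $\bB_n^r$, where $r$ is the rank of $D$. Thus $\bL(D)$ defines a local system of rank $r$ on $V$, functorially in $D$.
\end{construction}

\subsection{Construction of \texorpdfstring{$\bL(D)$}{L(D)}: The general case}\label{ssec:general}
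Let $Z'\to Z$ be a map in $\Perfd$, possibly the identity. Let $V'\in X_{Z',\et}$ be basic, with a map $V'\to V$ over $X_{Z'}\to X_Z$. Every chart of $V$ is a chart of $V'$. Hence an integral lift $f$ of $U\to V'$ restricts to an integral lift of $U\to V$, and
\[
f^*(D\otimes_{R_V}R_{V'})=(f|_{\wtR_V})^*D.
\]
These identifications commute with parallel transport, because we may compute it on both sides in a chart of $V$. They give isomorphisms $\bL(D|_{V'})\cong\bL(D)|_{V'}$ which are compatible with composition.

Small connections and local systems both form stacks on $X_{Z,\et}$, and every connection is free on the members of some cover by basic affinoids. Construction \ref{con:L} therefore glues to a morphism of stacks $D\mapsto\bL(D)$ on $X_{Z,\et}$. It commutes with base change in $Z$ and with reduction modulo powers of $\xi$.

The invariants of $D\otimes D'$ are weighted homogeneous polynomials over $\bZ$ in those of $D$ and $D'$, so a tensor product of small connections is small. By the Leibniz rule its parallel transport is the tensor product of the two transports. Thus $\bL(D\otimes D')=\bL(D)\otimes\bL(D')$.

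\begin{lem}\label{lem:exp}
In the setting of Construction \ref{con:tower}, let $D$ be a small free connection on $V_m$, and put $N_i=(t/\xi)\nabla_i$. Then $\bL(D)(V_\infty)=D\otimes_{R_{V_m},\iota}B$, and
\[
\gamma_i^z(e\otimes1)=\exp(zN_i)(e)\otimes1\qquad(e\in D,\ z\in p^m\bZ_p).
\]
Consequently $\widetilde h(\bL(D))=h(D)$ for every small connection $D$ on any $W\in X_{Z,\et}$. In particular, $\bL(D)$ is small.
\end{lem}

\begin{proof}
By construction, $\gamma\in\Gamma_m$ acts as $\mathrm{id}\otimes\gamma\colon\iota^*D\to(\gamma\circ\iota)^*D$ followed by $\tau_{\gamma\circ\iota,\iota}$. Substituting \eqref{eq:gamma} into \eqref{eq:transport} gives the formula. The equality of invariants is local. It follows from the case $m=0$ and Lemma \ref{lem:hitchin}, since $\nabla=\sum_iN_i\otimes\dlog T_i/t$.
\end{proof}

\section{Local small Riemann--Hilbert correspondence}\label{sec:local}

Fix a basic $V$ with a standard chart, and keep the notation of Construction \ref{con:tower}. The norm on $B$ is submultiplicative, and $\Gamma$ acts by isometries.

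\subsection{Decompletion}
Consider the bounded map
\begin{equation}\label{eq:sumB}
\widehat{\bigoplus}_{\alpha\in I}R_V\longrightarrow B,\qquad(a_\alpha)\longmapsto\sum_\alpha\iota(a_\alpha)[(T^\flat)^\alpha].
\end{equation}
On each graded piece of the $\xi$-adic filtration it is the isomorphism \eqref{eq:sum}. So it is an isomorphism of Banach spaces, by the open mapping theorem. In particular, $\iota$ identifies $R_{V_m}$ with the closed $\Gamma$-stable subring $B_m\subset B$ formed by the summands with $p^m\alpha\in\bZ^d$.

Given $m$, put $\sigma_i=\gamma_i^{p^m}$. Let $\pi_i$ be the projection onto those summands for which $i$ is the first index with $p^m\alpha_i\notin\bZ$. The $\pi_i$ are $B_m$-linear and commute with $\Gamma$, and
\[
B=B_m\oplus\pi_1B\oplus\dots\oplus\pi_dB.
\]

\begin{lem}\label{lem:tate}
There are $m_0$ and $c\geq1$ such that, for all $m\geq m_0$ and all $i$, the operator $\sigma_i-1$ is invertible on $\pi_iB$, and both $\pi_i$ and $\eta_i:=(\sigma_i-1)^{-1}\pi_i$ have norm at most $c$.
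\end{lem}

\begin{proof}
The supremum norm on the source of \eqref{eq:sumB} is equivalent to the norm of $B$ and does not depend on $m$. So it suffices to bound $(\sigma_i-1)^{-1}$ uniformly on the summands with $\beta:=p^m\alpha_i\notin\bZ$. By \eqref{eq:gamma}, on such a copy of $R_V$ we have
\[
\sigma_i-1=([\epsilon^\beta]-1)+[\epsilon^\beta]\big(\exp(p^mt\partial_i)-1\big).
\]
As $1/p\in\beta\bZ_p$, the first term divides $[\epsilon^{1/p}]-1$ in $\AinfK$. The latter is a unit of $\BdRp$, so the first term has an inverse bounded independently of $m$ and $\alpha$. The second term tends to $0$ in operator norm as $m\to\infty$, uniformly in $\alpha$. A geometric series finishes the proof.
\end{proof}

\begin{lem}\label{lem:sen}
Let $m\geq m_0$ and $0<\varepsilon<c^{-3}$. Let $M$ be a finite free $B$-module with a semilinear action of $\Gamma_m$, and with a basis in which $\sigma_i$ has matrix $1+E_i$, where $|E_i|\leq\varepsilon$ for all $i$.
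\begin{enumerate}
\item Let $M'$ be a second such module, with matrices $1+E'_i$. If all $E_i$ and $E'_i$ have entries in $B_m$, then so does the matrix $\Phi$ of any equivariant $B$-linear map $M\to M'$.
\item There is a basis of $M$ in which the matrices of all $\sigma_i$ have entries in $B_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $(1+E'_i)\sigma_i(\Phi)=\Phi(1+E_i)$. As $\pi_i$ is $B_m$-linear and equivariant, $\Psi=\pi_i\Phi$ satisfies the same equation. Hence
\[
\Psi=\eta_i(\sigma_i-1)\Psi=\eta_i\big(\Psi E_i-E'_i\sigma_i(\Psi)\big).
\]
So $|\Psi|\leq c\varepsilon|\Psi|$, and $\Psi=0$.

(2) Let $Y$ be a matrix with $|Y|\leq c\varepsilon$. Changing the basis by $1+Y$ replaces $1+E_i$ with $1+F_i=(1+Y)^{-1}(1+E_i)(1+\sigma_iY)$. Explicitly, $F_i=(\sigma_i-1)Y+Q_i(Y)$, where
\[
Q_i(Y)=(1+Y)^{-1}\big(E_i+E_i\sigma_i(Y)-Y\cdot(\sigma_i-1)Y\big).
\]
On the ball $|Y|\leq c\varepsilon$, the map $Q_i$ is bounded by $\varepsilon$ and is $c\varepsilon$-Lipschitz. So $Y\mapsto-\sum_i\eta_iQ_i(Y)$ is a contraction of this ball. Take its fixed point $Y$. Then $\pi_iY=-\eta_iQ_i(Y)$, which gives
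\[
\pi_iF_i=0\quad\text{and}\quad|F_i|\leq c\varepsilon\qquad\text{for all }i.
\]

It remains to show that $\delta:=\max_{i,j}|\pi_iF_j|$ is zero. Since $\sigma_i$ and $\sigma_j$ commute on $M$,
\[
(\sigma_i-1)F_j-(\sigma_j-1)F_i=F_j\sigma_j(F_i)-F_i\sigma_i(F_j).
\]
Apply $\eta_i$, which commutes with $\sigma_j$ and kills $F_i$. We get
\[
\pi_iF_j=\eta_i\big(F_j\sigma_j(F_i)-F_i\sigma_i(F_j)\big).
\]
Each $F_j$ is within $\delta$ of the matrix $F_j-\sum_k\pi_kF_j$, which has entries in $B_m$ and norm at most $c^2\varepsilon$. So the argument of $\eta_i$ is within $c^2\varepsilon\delta$ of a matrix over $B_m$. Since $\eta_i$ kills $B_m$, we obtain $\delta\leq c^3\varepsilon\delta$. Thus $\delta=0$.
\end{proof}

\subsection{The local correspondence}

\begin{prop}\label{prop:ff}
Let $D$ and $D'$ be small free connections on $V$. A morphism $\psi\colon D\to D'$ is determined by $\bL(\psi)$. Conversely, for $m$ large, any given morphism $\phi\colon\bL(D)\to\bL(D')$ comes over $V_m$ from a morphism of connections.
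\end{prop}

\begin{proof}
The first assertion holds because $\iota$ is injective. For the second, choose bases of $D$ and $D'$. By Lemma \ref{lem:exp}, the matrices of $\sigma_i$ in these bases have entries in $B_0$ and tend to $1$ as $m\to\infty$. For large $m$, Lemma \ref{lem:sen}(1) shows that $\phi(V_\infty)$ is the base change along $\iota$ of an $R_{V_m}$-linear map $\psi\colon D|_{V_m}\to D'|_{V_m}$. By Lemma \ref{lem:exp}, $\psi$ commutes with $\exp(zN_i)$ for $z\in p^m\bZ_p$. Differentiating at $z=0$, we see that it commutes with $\nabla$. Finally, $\bL(\psi)$ and $\phi|_{V_m}$ agree on the cover $V_\infty$, so they are equal.
\end{proof}

\begin{prop}\label{prop:es}
Every small local system $\bL$ on $V$ is \'etale locally of the form $\bL(D)$ for a small connection $D$.
\end{prop}

\begin{proof}
We first reduce to the case where $\bL$ is free on $V_\infty$. By (P3), $\bL/\xi$ is locally free for the analytic topology of $V_\infty$. Since $|V_\infty|=\varprojlim|V_m|$, some $V_m$ is covered by rational subsets $V'$ such that $\bL/\xi$ is free on $V'\times_{V_m}V_\infty$. Each $V'$ is basic with the same standard chart, and its tower $V'\times_VV_\infty$ is a finite disjoint union of copies of $V'\times_{V_m}V_\infty$. Replacing $V$ by $V'$, we may assume that $\bL/\xi$ is free on $V_\infty$. By (P2), a basis lifts successively to $\bL/\xi^2,\dots,\bL$.

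Put $M=\bL(V_\infty)$. The action of $\Gamma$ is continuous, so Lemma \ref{lem:sen}(2) applies for large $m$. Let $D\subset M$ be the $B_m$-span of the basis that it provides, viewed as a free $R_{V_m}$-module. It is closed and stable under the $\sigma_i$, hence under $\Gamma_m$.

By \eqref{eq:gamma}, the action of $\Gamma_m$ on $B_m$ is continuous for the operator norm. The same holds on $D$, because $D$ has a finite basis. For large $k$ we may therefore define commuting bounded operators
\[
N_i=p^{-k}\log\big(\gamma_i^{p^k}|_D\big),\qquad\text{with}\qquad\gamma_i^z|_D=\exp(zN_i)\ \text{ for }z\in p^k\bZ_p.
\]
Differentiate $\gamma_i^z(ae)=\gamma_i^z(a)\gamma_i^z(e)$ at $z=0$. By \eqref{eq:gamma}, this gives
\[
N_i(ae)=t\partial_i(a)e+aN_i(e)\qquad(a\in R_{V_m},\ e\in D).
\]
So the operators $\nabla_i=(\xi/t)N_i$ make $D$ a connection on $V_m$. Lemma \ref{lem:hitchin} gives $h(D)=\widetilde h(\bL)|_{V_m}$, so $D$ is small. By Lemma \ref{lem:exp}, the isomorphism
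\[
\bL(D)(V_\infty)=D\otimes_{B_m}B\xrightarrow{\ \sim\ }M
\]
is $\Gamma_k$-equivariant. It descends to an isomorphism $\bL(D)|_{V_k}\cong\bL|_{V_k}$.
\end{proof}

\section{The stacky Riemann--Hilbert correspondence: Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:etale}}]
Let $n<\infty$. By \S\ref{ssec:general} and Lemma \ref{lem:exp}, $D\mapsto\bL(D)$ is a morphism of stacks on $X_{Z,\et}$ from small connections to small local systems, with all the stated compatibilities. The maps $V_m\to V$ are \'etale covers. So Proposition \ref{prop:ff} says that the induced maps of sheaves of homomorphisms are injective and locally surjective, and the morphism is fully faithful. It is locally essentially surjective by Proposition \ref{prop:es}. Hence it is an equivalence.

For $n=\infty$, each of the two categories is the inverse limit of its analogues for finite $n$. Indeed, given a compatible system, a basis modulo $\xi$ on a basic affinoid $V$, respectively on an affinoid perfectoid $U$, lifts successively to all levels, since $H^1(V_\et,\calO)=0$ \cite[Theorem 8.2.22]{KL15} and $H^1(U_v,\calO)=0$. Smallness depends only on the reduction modulo $\xi$. The equivalences for finite $n$ commute with reduction, so they pass to the limit.
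\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $(b_k)\in\calA_r^{\Hsm}(Z)$. Then $b_k\in(\zeta_p-1)^kc_k\Sym^k\Omega^+$ for some $c_k\in\mathfrak m_C$. Choose a nonzero $c\in\mathfrak m_C$ with $|c|^k\geq|c_k|$ for $1\leq k\leq r$. Then \eqref{eq:small} holds with $\lambda=(\zeta_p-1)c$, so Hitchin-small objects are small.

Apply Theorem \ref{thm:etale} with $W=X_Z$. The equivalence preserves ranks and Hitchin invariants, so it restricts to an equivalence
\[
\MIC_r(\wtX_n)^{\Hsm}(Z)\xrightarrow{\ \sim\ }\LS_r(X,\BBdRp/t^n)^{\Hsm}(Z).
\]
By \S\ref{ssec:general}, these functors commute with base change in $Z$, compatibly with composition. They therefore form an equivalence of stacks on $\Perfd$.
\end{proof}

\end{document}
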